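\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Teff}{\mathfrak{T}_{\mathrm{eff}}}
\newcommand{\Pd}{\mathbb{P}\{\mathscr{B}\}}

\begin{document}
\title{On the Effective Throughput of Distributed Wireless Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a single-hop wireless network of $n$ links with
Rayleigh fading, shadowing and one-packet buffers, in which a link
transmits only when its direct gain exceeds a threshold. Abouei,
Bayesteh and Khandani found the asymptotically optimum threshold for
Poisson, Bernoulli and constant packet arrivals. They showed that the
maximum effective throughput scales as $\frac{\log n}{\hat\alpha}$,
where $\hat\alpha$ is the mean cross gain, and gave conditions under
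which the packet dropping probability vanishes at the optimum. We give
one short, self-contained proof of all four of their theorems. In the
first part, we estimate the throughput up to a vanishing additive error
and locate its global maximizer by a single tangent-line inequality,
common to the three arrival processes. This also determines the
constants left open in the original statements. In the second part, we
deduce the conditions for vanishing dropping probability and find that
they are necessary as well as sufficient.
\end{abstract}

\section{Introduction}

When many wireless links share one band, interference can be controlled
without coordination by letting each link wait for a good channel. A
high activation threshold improves the transmissions that take place,
but it also makes packets wait, and a transmitter with a small buffer
then loses some of them. The threshold therefore governs both the
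throughput and the packet loss.

Threshold rules were first analyzed for users that always have data.
Ebrahimi \textit{et al.} \cite{EMK} show that under Rayleigh fading such
a rule achieves the throughput scaling $\log n$, the best possible among
link activation strategies. Maximizing their lower bound on the
throughput leads them to the threshold
$\log n-2\log\log n+\log 2+o(1)$. Reference \cite{ABEK} extends the
scaling law to channels with shadowing and to distributed power control.

In \cite{ABK}, Abouei, Bayesteh and Khandani add packet arrivals, with
mean interarrival time $\lambda$, and one-packet buffers. For
$\lambda=o(n/\log n)$, their Theorems 1--3 give the optimum threshold
and the throughput scaling for three arrival processes. Their Theorem 4
states that the dropping probability vanishes if also
$\lambda=\omega(n/\log^2 n)$. Their argument, the only one known to us,
uses a sequence of lemmas to restrict the operating regime and the
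central limit theorem to replace the interference by its mean. It then
solves an approximate stationarity equation for each arrival process.
For constant arrivals, this takes three further cases, in each of which
the approximations are checked afterwards.

In this paper, we prove these four theorems by a shorter route, based on
two observations. First, all that is needed about the fluctuations of
the interference is one inverse moment, which is bounded by an
elementary integral. The resulting throughput estimate is valid for all
parameter values, so no concentration argument is needed. Second, let
$q$ be the probability that a direct gain exceeds the threshold. For all
three arrival processes, the mean time between transmissions of a link
is, up to a negligible error, a \textit{convex} function of $1/q$.
Consequently, if the optimum threshold differs from an explicit
candidate by $s$, then
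\[
e^s-1-s\le o(1)\,(1+|s|),
\]
which forces $s\to0$. This one inequality replaces all the stationarity
equations and their cases, and it applies to the global maximizer of the
exact throughput.

Several ingredients are borrowed. The formulas for the full buffer and
dropping probabilities are from \cite{ABK}. Bounding the rate from below
by Jensen's inequality, and from above by deleting the interference, is
done in \cite{EMK} and \cite{ABK}. Computing inverse moments from a
Laplace transform is classical \cite{CDFP}; see \cite{Hamdi} for a
related formula for ergodic rates, and \cite{Sung} for the asymptotics
of inverse moments of sums. Everything we use is derived below. The
further tradeoff estimates of \cite[Section V]{ABK}, which are not part
of the four theorems, are not revisited.

Section \ref{model} fixes the model. Section \ref{analysis} treats the
throughput, Section \ref{delay} treats the dropping probability, and
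Section \ref{conclusion} concludes. Two proofs are placed in the
appendices.

\textit{Notations:} Logarithms are natural and $L\triangleq\log n$.
Limits refer to $n\to\infty$, and dependence on $n$ is usually
suppressed. We write $f_1\sim f_2$, $f_1=o(f_2)$ and $f_1=\omega(f_2)$
if $f_1/f_2$ tends to $1$, $0$ and $\infty$, respectively, and
$f_1=O(f_2)$ if this ratio is bounded. As in \cite{ABK},
$f_1=\Theta(f_2)$ says that the ratio has a positive finite limit.

\section{Network Model and Problem Description}\label{model}

\subsection{Network Model}
We use the model of \cite{ABK}. There are $n\ge2$ links, time is
slotted, and the noise power is $N_0>0$. The direct gain of link $i$ is
$h_{ii}$. The cross gain from transmitter $j$ to receiver $i\ne j$ is
$\beta_{ji}h_{ji}$ with probability $\alpha\in(0,1]$, and zero
otherwise. The $h_{ji}$ are exponential with mean one. The shadowing
factors $\beta_{ji}$ are copies of a variable $\beta$ with
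$0<\beta\le\beta_{\max}<\infty$ and $\E[\beta]=\varpi\le1$. All these
variables are independent, within a slot and between slots. The mean
cross gain is $\hat\alpha\triangleq\alpha\varpi\le1$. The parameters
$N_0$, $\alpha$ and the law of $\beta$ do not depend on $n$.

\subsection{On-Off Power Allocation Strategy}
The links share a threshold $\tau\ge0$. Link $i$ is active, and sends
its packet with unit power, exactly when its buffer is full and
$h_{ii}>\tau$. We put
\[
q\triangleq\mathbb{P}\{h_{ii}>\tau\}=e^{-\tau},\qquad
v\triangleq 1/q,\qquad \ell\triangleq-\log(1-q).
\]

\subsection{Packet Arrival Process}
Interarrival times are independent with mean $\lambda$, which may depend
on $n$. Three laws are considered:
\begin{itemize}
\item \textit{Poisson Arrival Process (PAP):} exponential interarrival
times.
\item \textit{Bernoulli Arrival Process (BAP):} geometric interarrival
times on $\{1,2,\dots\}$.
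\item \textit{Constant Arrival Process (CAP):} interarrival times equal
to the integer $\lambda$.
\end{itemize}
The arrival processes are stationary (for the CAP, the phase is
uniform), and are independent of each other and of the channels. A
packet may be sent in the slot in which it arrives. It is dropped if it
is still waiting when the next packet arrives; this event is denoted by
$\mathscr{B}$.

\subsection{Objectives}
\textbf{Part I: Throughput Maximization:} Determine the asymptotics of
the best $q$ and of the throughput that it yields.

\textbf{Part II: Delay Characteristics:} Determine the values of
$\lambda$ for which this $q$ gives the full throughput scaling together
with $\Pd\to0$.

\section{Throughput Maximization}\label{analysis}

\subsection{Effective Throughput}
Let $\Delta$ be the probability that a given buffer is full in a given
slot. The buffer state is independent of the current gains, so the links
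are active independently, each with probability $p\triangleq q\Delta$.
The direct gain $H$ of an active link is $\tau$ plus a unit exponential
variable. Its interference $I$ is independent of $H$ and is a sum of
$n-1$ independent terms, each equal to $\beta_{ji}h_{ji}$ with
probability $\alpha p$ and to zero otherwise.

\begin{defi}
\textbf{(Effective Throughput):} The effective throughput of the network
is its steady-state mean sum-rate \cite[Section III-C]{ABK},
\[
\Teff\triangleq np\,\E\left[\log\left(1+\frac{H}{N_0+I}\right)\right].
\]
\end{defi}

It is convenient to set $\mu\triangleq\E[I]=(n-1)\hat\alpha p$ and
$u\triangleq1/\mu$, and to work with
\begin{equation}\label{J}
J(\tau)\triangleq\frac{n-1}{n}\,\hat\alpha\,\Teff
=\mu\,\E\left[\log\left(1+\frac{H}{N_0+I}\right)\right].
\end{equation}
Deleting $I$ and applying Jensen's inequality, and using $p\le q$, we get
\begin{equation}\label{crude}
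J\le\mu\log\left(1+\frac{\tau+1}{N_0}\right),\qquad \mu\le ne^{-\tau}.
\end{equation}

\subsection{Full Buffer Probability}
The arrival process affects $J$ only through $1/p$, the mean time
between transmissions of a link. To describe it, define for $v,x>0$
\begin{equation}\label{mg}
\begin{aligned}
m(v)&\triangleq\lambda+v, & g(x)&\triangleq x
 &&\text{(PAP and BAP)},\\
m(v)&\triangleq\frac{\lambda}{1-e^{-\lambda/v}},\quad &
g(x)&\triangleq\frac{2(\cosh x-1)}{x}=x+\frac{x^3}{12}+\cdots\quad
 &&\text{(CAP)}.
\end{aligned}
\end{equation}
In both cases $g$ is a power series with leading term $x$ and
coefficients in $[0,1]$. In particular, it is an increasing bijection of
$(0,\infty)$.

\begin{lem}\label{buffer}
For each arrival process,

i) $|1/p-m(v)|\le q\,m(v)$ whenever $q=1/v\le1/2$;

ii) $m$ is convex, $\lambda\le m(v)\le\lambda+v$, and
$v\,m'(v)=\lambda/g(\lambda/v)$.
\end{lem}

\begin{IEEEproof}
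i) A buffer is full when the gain has stayed below $\tau$ since the last
arrival. Hence $\Delta=\E[(1-q)^X]$, where the time $X$ since that
arrival is exponential with mean $\lambda$ for the PAP,\footnote{As in
\cite{ABK}, Poisson times are used as real exponents here and in
(\ref{drop}). Counting whole slots instead multiplies $1/p$ by a factor
in $[1-q,1]$ and $\Pd$ by $1+O(q)$. Lemma \ref{buffer} and both theorems
hold under either convention.} geometric on $\{0,1,\dots\}$ with
parameter $1/\lambda$ for the BAP, and uniform on
$\{0,\dots,\lambda-1\}$ for the CAP. Thus $1/p$ equals, respectively,
\[
v+\lambda\frac{\ell}{q},\qquad v+\lambda-1,\qquad
\frac{\lambda}{1-e^{-\lambda\ell}}.
\]
For $q\le1/2$ we have $1\le\ell/q\le1+q$, which settles the PAP. For the
BAP, the error is $1\le q\,m(v)$. For the CAP,
$p\,m(v)=(1-e^{-\lambda\ell})/(1-e^{-\lambda q})$ lies in $[1,\ell/q]$,
because $1-e^{-x}$ is increasing, concave and zero at the origin.

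ii) With $x=\lambda/v$, differentiation gives $m'(v)=x/g(x)$ in both
lines of (\ref{mg}). This is nonincreasing in $x$, hence nondecreasing
in $v$. The bounds on $m$ are immediate once its CAP form is written as
$\lambda+\lambda/(e^x-1)$.
\end{IEEEproof}

\subsection{Effective Throughput of the Network}
We compare $J$ with the function
\begin{equation}\label{F}
F(\tau,u)\triangleq\frac{\log(1+u\tau)}{u}=\int_0^\tau\frac{dy}{1+uy}.
\end{equation}

\begin{lem}\label{estimate}
There is a constant $C$, depending only on $N_0$ and $\beta_{\max}$,
such that whenever $p>0$,
\[
|J(\tau)-1-F(\tau,u)|\le C(\tau+1)u.
\]
\end{lem}

\begin{IEEEproof}
The proof is given in Appendix \ref{appA}.
\end{IEEEproof}

\begin{lem}\label{window}
For arbitrary sequences $\lambda$ and $\tau$, the following are
equivalent:

(a) $J\ge(1-o(1))L$;\qquad (b) $\tau\sim L$ and $uL\to0$;\qquad
(c) $J\sim L$.
\end{lem}

\begin{IEEEproof}
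Lemma \ref{estimate} shows that (b) implies (c), and (c) clearly implies
(a). Assume (a). If $\tau=L+t$ with $t\ge0$, then (\ref{crude}) gives
\[
J\le e^{-t}\left[\log\left(1+\frac{L+1}{N_0}\right)+t\right]=O(\log L).
\]
So $\tau<L$ for large $n$. Now (\ref{crude}) gives $J=O(\mu\log L)$,
whence $u\to0$. The error in Lemma \ref{estimate} is therefore $o(L)$,
and
\[
1-o(1)\le\frac{F(\tau,u)}{L}
=\frac{\tau}{L}\cdot\frac{\log(1+u\tau)}{u\tau}.
\]
Neither factor exceeds one, so both tend to one. The second is strictly
decreasing in $u\tau$, so $u\tau\to0$. This proves (b).
\end{IEEEproof}

For fixed $n$, the function $J(\tau)$ is continuous, and it vanishes at
infinity by (\ref{crude}). It therefore attains its maximum. Let
$\hat\tau$ be any global maximizer and
$\hat q\triangleq e^{-\hat\tau}$. The next result contains
\cite[Theorems 1--3]{ABK}.

\begin{thm}\label{main}
Let $\lambda=o(n/\log n)$. For each of the three arrival processes,
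$\max_\tau\Teff\sim\frac{\log n}{\hat\alpha}$ and
\begin{equation}\label{q0}
\hat q\sim q_0\triangleq\frac{g^{-1}(\lambda\theta)}{\lambda},
\qquad\text{where}\quad
\theta\triangleq\frac{\log^2n}{2(n-1)\hat\alpha}.
\end{equation}
In particular:

i) For the PAP and the BAP, and for the CAP with $\lambda=o(n/\log^2n)$,
\[
\hat q\sim\delta\,\frac{\log^2n}{n},\qquad \delta=\frac1{2\hat\alpha}.
\]

ii) For the CAP with $\lambda=\Theta(n/\log^2n)$, say
$\lambda\sim cn/\log^2n$,
\[
\hat q\sim\delta'\,\frac{\log^2n}{n},\qquad
\delta'=\frac1c\,g^{-1}\!\left(\frac{c}{2\hat\alpha}\right).
\]

iii) For the CAP with $\lambda=\omega(n/\log^2n)$,
\[
\hat q\sim\frac1\lambda
\log\left(\frac{\lambda\log^2\lambda}{n\hat\alpha}\right).
\]
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix \ref{appB}.
\end{IEEEproof}

\textit{Remark 1-} The range $\lambda=o(n/\log n)$ is the one in which
\cite{ABK} derives both the optimizer and the scaling law. The function
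$g$ is implicit there: in our notation, the stationarity equations of
\cite{ABK} read $g(\lambda q)=\lambda\tau^2/(n\hat\alpha)$. Their right
side is asymptotically $2\lambda\theta$ rather than $\lambda\theta$,
because $\log(1+x)$ is replaced by $x$ in a derivative whose first-order
terms cancel. The statements of \cite{ABK} are unaffected, as they do
not specify $\delta$ or $\delta'$. For $\hat\alpha=1$, our value
$\delta=1/2$ matches the term $\log2$ in the threshold of \cite{EMK}.

\section{Delay Analysis}\label{delay}
A packet is dropped when the gain stays below $\tau$ for the whole
interarrival time $S$ that follows it. Thus $\Pd=\E[(1-q)^S]$, which for
the PAP, BAP and CAP equals, respectively,
\begin{equation}\label{drop}
\frac1{1+\lambda\ell},\qquad\frac{1-q}{1-q+\lambda q},\qquad
e^{-\lambda\ell}.
\end{equation}
The ``if'' part of the following result is \cite[Theorem 4]{ABK}.

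\begin{thm}\label{dropping}
Let $q=\hat q$. For each of the three arrival processes, the relations
$\Teff\sim\frac{\log n}{\hat\alpha}$ and $\Pd\to0$ hold together if and
only if $\lambda=\omega(n/\log^2n)$ and $\lambda=o(n/\log n)$.
\end{thm}

\begin{IEEEproof}
If $\Teff\sim L/\hat\alpha$, then Lemma \ref{window} gives $q\to0$ and
$1/p=o(n/L)$, and Lemma \ref{buffer} gives $\lambda\le m(v)\sim1/p$. In
view of Theorem \ref{main}, the first relation is thus equivalent to
$\lambda=o(n/L)$. When it holds, $q\to0$ and $\ell\sim q$, so each
expression in (\ref{drop}) tends to zero exactly when
$\lambda\hat q\to\infty$. Since
$\lambda\hat q\sim g^{-1}(\lambda\theta)$, this means
$\lambda\theta\to\infty$, that is, $\lambda=\omega(n/L^2)$.
\end{IEEEproof}

\section{Conclusion}\label{conclusion}
The throughput and dropping theorems of \cite{ABK} were derived from a
bound on one inverse moment of the interference and from the convexity
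of $m$. The three arrival processes differ only in the pair $(m,g)$, and
the several forms of the optimum threshold are limiting cases of the
single equation $g(\lambda q)=\lambda\theta$. The same argument gave the
constants $\delta$ and $\delta'$ and the necessity of the conditions on
$\lambda$.

\appendices

\section{Proof of Lemma \ref{estimate}}\label{appA}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

Write $Y=N_0+I$ and $b=\beta_{\max}$, and for $z\ge0$ let $w=z/(1+bz)$.
A unit exponential variable has Laplace transform $1/(1+z)$, so
\[
\E[e^{-zI}]
=\left(1-\alpha p\,\E\left[\frac{\beta z}{1+\beta z}\right]\right)^{n-1}
\le(1-\hat\alpha pw)^{n-1}\le e^{-\mu w}.
\]
The function $k(z)=e^{-N_0z}(1+bz)^2$ has a finite supremum $K$ on
$z\ge0$. From $k(z)(1-2bw)\le k(z)(1-bw)^2=e^{-N_0z}\le1$ we get
$k(z)\le1+2bKw$. Since $e^{-N_0z}dz=k(z)\,dw$, it follows that
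\begin{equation}\label{inverse}
\E[1/Y]=\int_0^\infty e^{-N_0z}\,\E[e^{-zI}]\,dz
\le\int_0^\infty(1+2bKw)e^{-\mu w}\,dw=u+2bKu^2.
\end{equation}
In the other direction, $1/\E[Y]=u/(1+N_0u)\ge u-N_0u^2$.

For fixed $y\ge0$, the quantity $\log(1+y/Y)$ is convex in $Y$ and
concave in $1/Y$. By Jensen's inequality,
\[
\log\big(1+y/\E[Y]\big)\le\E[\log(1+y/Y)]\le\log\big(1+y\,\E[1/Y]\big).
\]
The map $r\mapsto\log(1+yr)$ has slope in $[0,y]$ for $r\ge0$. Comparing
both sides with $\log(1+yu)$ and multiplying by $\mu$, we obtain
\[
\big|\mu\,\E[\log(1+y/Y)]-F(y,u)\big|\le(N_0+2bK)\,yu.
\]
Averaging over $y=H$, which has mean $\tau+1$, shows that $J$ is within
$(N_0+2bK)(\tau+1)u$ of $\E[F(H,u)]$. Finally, by (\ref{F}) and
$\mathbb{P}\{H>\tau+t\}=e^{-t}$,
\[
\E[F(H,u)]-F(\tau,u)=\int_0^\infty\frac{e^{-t}\,dt}{1+u(\tau+t)}
\in\big[1-(\tau+1)u,\;1\big],
\]
where we used $1-x\le1/(1+x)\le1$ for $x\ge0$. The lemma follows with
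$C=N_0+2bK+1$.

\section{Proof of Theorem \ref{main}}\label{appB}
\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}

Quantities evaluated at $q_0$ carry the subscript $0$, and those
evaluated at $\hat q$ carry a hat.

\textbf{Step 1: The maximum value.}
The power series of $g$ shows that $g(x)\ge x$ for all $x>0$, and that
$g(x)\le x/(1-x)$ for $x<1$. Hence $1/g(x)\le1/x\le1+1/g(x)$ for all
$x>0$. Taking $x=\lambda q_0$ and multiplying by $\lambda$ gives
\[
1/\theta\le v_0\le\lambda+1/\theta=o(n/L).
\]
Thus $\tau_0=\log v_0\sim L$, and Lemma \ref{buffer} gives
$1/p_0\le2(\lambda+v_0)=o(n/L)$, that is, $u_0L\to0$. By Lemma
\ref{window}, $J(\hat\tau)\ge J(\tau_0)\sim L$. Applying the same lemma
to $\hat\tau$, we conclude that
\[
J(\hat\tau)\sim L,\qquad\hat\tau\sim L,\qquad\hat uL\to0.
\]
By (\ref{J}), the first of these is the asserted throughput scaling.

\textbf{Step 2: The maximizer.}
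Let $s=\hat\tau-\tau_0$, so that $\hat v=v_0e^s$. At both thresholds,
Lemma \ref{estimate} and Lemma \ref{buffer}(i) give
\begin{equation}\label{both}
J=1+F(\tau,u)+o(1),\qquad
\frac{L^2u}{2}=\frac{\theta}{p}=\theta\,m(v)+o(1).
\end{equation}
Indeed, the last error is at most $q\theta m(v)\le2q\theta/p=qL^2u$, and
$q=n^{-1+o(1)}$. By Lemma \ref{buffer}(ii) and the choice of $q_0$, we
have $\theta v_0m'(v_0)=1$. The convex function $m$ lies above its
tangent at $v_0$, so
\begin{equation}\label{tangent}
\theta\,[m(\hat v)-m(v_0)]\ge\theta\,m'(v_0)(\hat v-v_0)=e^s-1.
\end{equation}

Now regard $\tau$ and $u$ as independent variables of $F$. Uniformly on
the segment from $(\tau_0,u_0)$ to $(\hat\tau,\hat u)$, we have
$\tau\sim L$ and $u\tau\to0$, and so
\[
\frac{\partial F}{\partial\tau}=\frac1{1+u\tau}\to1,\qquad
\frac{\partial F}{\partial u}=-\int_0^\tau\frac{y\,dy}{(1+uy)^2}
\sim-\frac{L^2}{2}.
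\]
Therefore there are sequences $A_n,B_n\to1$ such that
\begin{align*}
0\le J(\hat\tau)-J(\tau_0)
&\stackrel{(a)}{=}A_ns-B_n\frac{L^2}{2}(\hat u-u_0)+o(1)\\
&\stackrel{(b)}{\le}A_ns-B_n(e^s-1)+o(1).
\end{align*}
Here $(a)$ uses the first part of (\ref{both}) and the mean value
theorem, while $(b)$ uses the second part and (\ref{tangent}). Dividing
by $B_n$ and rearranging,
\[
\frac{e^s-1-s}{1+|s|}\le o(1).
\]
The left side is continuous in $s$, is positive for $s\ne0$, and has the
limits $1$ and $\infty$ at $-\infty$ and $+\infty$. Hence $s\to0$, which
is (\ref{q0}).

\textbf{Step 3: The explicit forms.}
For the PAP and the BAP, $q_0=\theta$. For the CAP, $g(x)\sim x$ as
$x\to0$, so $q_0\sim\theta$ when $\lambda\theta\to0$. This proves (i).
In (ii), $\lambda\theta\to c/(2\hat\alpha)$ and $g^{-1}$ is continuous.
In (iii), $\lambda\theta\to\infty$, and $\log g(x)\sim x$ as
$x\to\infty$, so $\lambda q_0\sim\log(\lambda\theta)$. In this range
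$\log\lambda\sim L$, whence
$\lambda\log^2\lambda/(n\hat\alpha)\sim2\lambda\theta$. Taking
logarithms gives (iii).

\end{document}
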